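\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{question}[definition]{Question}
\newtheorem{remark}[definition]{Remark}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\fz}{\mathfrak z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Non-algebraicity of the Potts critical surface]{Non-algebraicity of the critical surface of the large-$q$ Potts model in dimension at least three}
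\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the square and triangular lattices, the anisotropic $q$-state Potts model has its phase transition on an algebraic hypersurface in the Boltzmann weights. We prove that no such formula exists on $\Z^d$ when $d\geq 3$ and $q$ is large. The proof makes rigorous the principle of Jaekel and Maillard that an algebraic critical variety is invariant under the inversion relations. Its main step shows that, in the limit of extreme anisotropy, the transition point has an asymptotic expansion in even powers of the Trotter step.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $q$-state Potts model on $\Z^d$ assigns to each site $x$ a colour $\sigma_x\in\{1,\dots,q\}$. Each pair of equal neighbours along the $i$-th coordinate direction contributes a factor
\[e^{K_i}=1+v_i\]
to the weight of a configuration. Let $\mu^1$ be the Gibbs measure with boundary colour $1$. We call $K=(K_1,\dots,K_d)\in(0,\infty)^d$ \emph{ordered} if $\mu^1(\sigma_0=1)>1/q$. The \emph{critical surface} $\Sigma$ is the boundary, in $(0,\infty)^d$, of the set of ordered $K$.

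In the plane the answer is explicit. The critical surfaces of the square and triangular lattices are
\begin{equation}\label{eq:planar}
v_1v_2=q\qquad\text{and}\qquad v_1v_2v_3+v_1v_2+v_1v_3+v_2v_3=q .
\end{equation}
These formulas come from duality and the star--triangle transformation \cite{Pot,BTA}; for proofs see \cite{HKW,BDC,DCLM}. Nothing comparable has been found for the cubic lattice; see \cite{Wu} for the early history. Maillard \cite[Section 6.1]{Mai} singles out as fundamental the question of whether the critical manifold of a lattice model is algebraic or transcendental. For the model above it reads as follows.

\begin{question}\label{q:main}
Let $d\geq3$. Is there a nonzero polynomial in $v_1,\dots,v_d$ which vanishes on $\Sigma$?
\end{question}

The classical approach uses the inversion relation of Stroganov and Baxter \cite{Str,Bax}: the inverse of the transfer matrix is, up to a scalar, a transfer matrix with other weights. Jaekel and Maillard \cite{JM1,JM2} observed that the inversions of the Potts model generate an infinite group, and proposed to look for the critical manifold among the invariant varieties of this group. That reasoning is heuristic. Inversion sends positive $v_i$ to negative ones, so it needs an analytic continuation out of the physical region, and no such continuation is known. On the rigorous side, the transition is of first order for large $q$ \cite{KS,LMMRS}, and the isotropic transition point is accessible to expansions in $q^{-1/d}$ \cite{LMMRS,BKM}. These results do not decide Question \ref{q:main}.

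We answer the question for all large $q$.

\begin{thm}\label{thm:main}
For every $d\geq 3$ there is $q_0(d)$ such that, for every integer $q\geq q_0(d)$, no nonzero polynomial in $\C[v_1,\dots,v_d]$ vanishes on $\Sigma$.
\end{thm}

Here $q$ is fixed, so the degree and the coefficients of the polynomial may depend on $q$ in any way. In particular $\Sigma$ is not contained in the fixed locus of any nontrivial birational transformation of the weights, as it is for $d=2$. We know of no earlier proof that the critical surface of a nearest-neighbour model on $\Z^d$ is not algebraic.

\begin{remark}
Theorem \ref{thm:main} concerns the surface with all $d$ couplings free. It does not say that the isotropic critical weight is a transcendental number, and it does not cover the slice $K_1=\dots=K_{d-1}$. Integrality of $q$ is used for reflection positivity. We need $q$ large for the estimates of Sections \ref{sec:coex} and \ref{sec:main}, and we have not computed $q_0(d)$. For $q=2,3$ the inversion group is finite, so the method gives nothing for the Ising model.
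\end{remark}

\subsection{Inversion and strategy of proof}\label{subsec:strategy}
Put $s=d-1$ and regard the last direction as time. We use coordinates $(t,\theta,\delta)$ defined by
\begin{equation}\label{eq:coords}
K_i=\delta\, t\,\theta_i\quad(1\leq i\leq s),\qquad \theta_1+\dots+\theta_s=1,\qquad e^\delta=1+\frac{q}{v_d}.
\end{equation}
In these coordinates the transfer matrix is, up to a scalar,
\[T=e^{\delta tV/2}\,e^{\delta X}\,e^{\delta tV/2},\]
where $X$ and $V$ do not depend on $\delta$ (Section \ref{subsec:transfer}). Thus $\delta$ is a Trotter step, and inversion is the map $\delta\mapsto-\delta$. The physical region $\delta>0$ touches its image along $\delta=0$, and we look for the symmetry there.

Let $\Theta$ be the set of $\theta\in(0,1)^s$ with $\sum\theta_i=1$ and $\theta_i<2\theta_j$ for all $i,j$. For a constant $\ell=\ell(d)$, chosen in Section \ref{sec:coex}, put
\[U=\{K\in(0,\infty)^d: K_i<2K_j\text{ for }i,j\leq s,\ K_d>\ell\}.\]
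In the coordinates \eqref{eq:coords} this is $(0,\infty)\times\Theta\times(0,\delta_*)$, where $e^{\delta_*}=1+q/(e^\ell-1)$.

\begin{thm}\label{thm:even}
Let $d\geq3$ and let $q$ be a sufficiently large integer.
\begin{enumerate}
\item The set $\Sigma\cap U$ is the graph $t=t_c(\theta,\delta)$ of a $C^\infty$ function on $\Theta\times(0,\delta_*)$. It contains the isotropic critical point.
\item For each $\theta\in\Theta$ there is an asymptotic expansion in even powers,
\[t_c(\theta,\delta)\sim c_0(\theta)+c_1(\theta)\delta^2+c_2(\theta)\delta^4+\cdots\qquad(\delta\to0^+),\]
with $c_0(\theta)>0$.
\end{enumerate}
\end{thm}

For a finite system, evenness in the Trotter step is a familiar observation of Suzuki \cite{Suz}. A transition point, however, exists only in infinite volume. We show that the top eigenvalues of the transfer matrices in boxes of side about $L$ determine $t_c$ up to an error $e^{-cL}$, and that they are analytic in a neighbourhood whose size is a negative power of $L$. This is enough to pass the symmetry to the limit, order by order.

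We do not claim that the series in Theorem \ref{thm:even} converges. A polynomial equation is already detected by formal series, so a hypothetical equation for $\Sigma$ must be invariant under inversion in the time direction. Smoothness carries this equation to the isotropic point, where all directions are equivalent. It is therefore invariant under all $d$ inversions. Only one candidate survives, and a direct estimate rules it out.

\subsection{An example: the cubic lattice}\label{subsec:example}
For $q>4$ write $q=2+\rho+\rho^{-1}$ with $\rho>1$, and set
\[u(K)=\frac{\rho e^K+1}{e^K+\rho},\qquad u_i=u(K_i).\]
Each $u_i$ is a M\"obius function of $v_i$. A direct computation gives
\begin{equation}\label{eq:u}
u(-K)=\frac1{u(K)},\qquad u_d=\frac{\rho}{u(\delta)}.
\end{equation}
Hence $\delta\mapsto-\delta$ sends $u_i$ to $1/u_i$ for $i<d$, and $u_d$ to $\rho^2/u_d$. The surviving candidate turns out to be
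\begin{equation}\label{eq:candidate}
u_1u_2\cdots u_d=\rho .
\end{equation}
For $d=2$ and $d=3$ this is exactly the first and the second equation of \eqref{eq:planar}. So if the cubic lattice had an algebraic critical surface, its isotropic critical weight would be that of the triangular lattice, given by $v^3+3v^2=q$. Proposition \ref{prop:iso} shows instead that $v^3+3v^2\leq q-1+o(1)$ as $q\to\infty$.

\subsection{Comparison with other work}
The inversion group, the coordinates which linearize it and the search for invariant varieties, for the cubic lattice as well as for planar ones, go back to \cite{JM1,JM2}. We claim no novelty for Lemma \ref{lem:invariant} or for the algebra in Section \ref{subsec:example}. Section \ref{sec:coex} adapts the chessboard argument of Koteck\'y and Shlosman \cite{KS} so that it is uniform as $\delta\to0$. Section \ref{sec:finite} uses the finite lattice method of de Neef and Enting \cite{dNE}, together with site-by-site removal as in \cite{GK}.

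Another line of work, begun by Guttmann and Enting \cite{GE}, looks for obstructions to closed formulas in the coefficients of series expansions. Recent papers prove differential transcendence of thermodynamic functions of the Ising model in three dimensions \cite{LLQS} and in a field \cite{LT}. Those results concern functions such as the free energy. They do not constrain the location of a transition, and we do not use them.

\section{Hypersurfaces invariant under inversions}\label{sec:algebra}

This section contains no probability. Fix $\rho>1$ and let $R=\C[u_1^{\pm1},\dots,u_d^{\pm1}]$. Let $I_j$ be the involution
\[u_j\mapsto\rho^2/u_j,\qquad u_i\mapsto1/u_i\quad(i\neq j).\]
We use the following consequence of Gauss's lemma.
\begin{itemize}
\item[$(*)$] If $P,P'\in R$ are coprime, then for each $i$ the ideal $(P,P')$ contains a nonzero element which does not involve $u_i$.
\end{itemize}

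\begin{lemma}\label{lem:irreducible}
Let $M\subset(0,\infty)^d$ be a connected $C^\infty$ hypersurface on which some nonzero element of $R$ vanishes. Then some irreducible $Q\in R$ vanishes on $M$, and $Q$ divides every element of $R$ which vanishes on a nonempty open subset of $M$.
\end{lemma}
\begin{proof}
Call $P$ \emph{flat} at $x\in M$ if $P|_M$ vanishes to infinite order at $x$. Two coprime elements cannot both be flat at $x$. Indeed, near $x$ the hypersurface is a graph over the coordinates $(u_j)_{j\neq i}$ for some $i$. By $(*)$, a nonzero Laurent polynomial in these coordinates would vanish to infinite order at a point.

Let $Q_1,\dots,Q_n$ be the distinct irreducible factors of the given element, and let $M_j$ be the closed set where $Q_j$ is flat. The $M_j$ are disjoint. They cover $M$, because a ring of formal power series has no zero divisors. So $M=M_j$ for one $j$, and we take $Q=Q_j$. The last claim follows from the first paragraph.
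\end{proof}

\begin{lemma}\label{lem:formal}
Suppose that for each $\theta\in\Theta$ we are given a $d$-tuple $\gamma_\theta(\delta)$ of invertible formal power series such that
\[I_d\,\gamma_\theta(\delta)=\gamma_\theta(-\delta),\qquad \gamma_{\theta,i}(\delta)=1+b(\theta)\,\theta_i\,\delta+O(\delta^2)\quad(i\leq s),\]
with $b(\theta)\neq0$. If $Q\in R$ is irreducible and $Q(\gamma_\theta)=0$ for all $\theta$, then $Q$ divides $Q\circ I_d$.
\end{lemma}
\begin{proof}
The element $Q\circ I_d$ also vanishes on every $\gamma_\theta$. If it were coprime to $Q$, then by $(*)$ so would a nonzero polynomial $P(u_1,\dots,u_s)$. Let $P_0$ be the homogeneous part of lowest degree of $P$ in the variables $u_i-1$. The lowest-order term of $P(\gamma_\theta)$ shows that $P_0(\theta)=0$ for all $\theta\in\Theta$. The cone over $\Theta$ is open in $\R^s$, so $P_0=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:invariant}
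If $Q\in R$ is irreducible and divides $Q\circ I_j$ for every $j$, then $Q$ is a unit multiple of $u_1\cdots u_d-\rho$ or of $u_1\cdots u_d+\rho$.
\end{lemma}
\begin{proof}
Each $Q\circ I_j$ is irreducible, hence a unit multiple of $Q$. For $j\neq k$, the map $I_jI_k$ multiplies $u_j$ by $\rho^2$ and $u_k$ by $\rho^{-2}$, and fixes the other coordinates. It does not change the set of monomials of $Q$, so it multiplies $Q$ by a constant. Since $\rho>1$, the difference $n_j-n_k$ is the same for all monomials $u^n$ of $Q$.

Thus $Q$ is a monomial times a polynomial in $w=u_1\cdots u_d$. By irreducibility it is a unit multiple of $w-c$ with $c\neq0$. Finally $I_d$ sends $w$ to $\rho^2/w$, so $c^2=\rho^2$.
\end{proof}

\section{Spins and clusters}\label{sec:prelim}

For an edge $e$ in direction $i$ write $K_e=K_i$ and $v_e=v_i$. For a finite set $S\subset\Z^d$ put
\[Z^0_S=\sum_{\sigma}\ \prod_{xy\subset S}e^{K_{xy}\one\{\sigma_x=\sigma_y\}},\qquad
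Z^1_S=\sum_{\sigma}\ \prod_{xy\cap S\neq\emptyset}e^{-K_{xy}\one\{\sigma_x\neq\sigma_y\}}.\]
The sums run over $\{1,\dots,q\}^S$, and in the second one $\sigma=1$ outside $S$. Let $\mu^0_S$ and $\mu^1_S$ be the corresponding probability measures.

The random-cluster measures $\phi^0_S$ and $\phi^1_S$ live on the same sets of edges. A set $\omega$ of open edges has weight $q^{k(\omega)}\prod_{e\in\omega}v_e$, where $k(\omega)$ is the number of clusters; for $\phi^1_S$ the complement of $S$ is collapsed to one vertex. In the Edwards--Sokal coupling, $\mu^b_S$ is obtained from $\phi^b_S$ by colouring the clusters independently and uniformly, except that the collapsed vertex has colour $1$. The same definitions apply on a torus.

We use the following standard facts \cite[Chapters 1, 3 and 4]{Gri}. Their usual proofs allow direction-dependent couplings. Inequalities between measures mean stochastic domination.
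\begin{enumerate}
\item[(R1)] As $S$ increases to $\Z^d$, the measures $\phi^0_S$ increase to $\phi^0$ and the measures $\phi^1_S$ decrease to $\phi^1$. Both limits are ergodic and increase with $K$. Every weak limit $\phi$ of the measures on growing tori satisfies $\phi^0\leq\phi\leq\phi^1$. Also $\phi(e\text{ open})\leq K_e$.
\item[(R2)] $K$ is ordered if and only if $\phi^1$ almost surely has an infinite cluster.
\item[(R3)] Along growing cubes, $|S|^{-1}\log Z^0_S$ tends to a convex function $f(K)$, and $|S|^{-1}\log Z^1_S$ tends to $f(K)-\sum_iK_i$. Tori give the same limit $f$. We have $f\geq\sum_iK_i$.
\item[(R4)] If $K_i<K_i'$ for all $i$, then $\phi^1_K\leq\phi^0_{K'}$. This is because $\phi^0=\phi^1$ wherever the restriction of $f$ to the segment from $K$ to $K'$ is differentiable.
\end{enumerate}

Let $\cO$ be the interior of the set of ordered $K$, and $\cD$ the interior of its complement. Then $(0,\infty)^d$ is the disjoint union of $\cD$, $\Sigma$ and $\cO$. Increasing the couplings preserves $\cO$, and decreasing them preserves $\cD$. If $K\in\Sigma$ and $\eta>0$ is small, then
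\begin{equation}\label{eq:shift}
K-(\eta,\dots,\eta)\in\cD,\qquad K+(\eta,\dots,\eta)\in\cO .
\end{equation}
By (R2) and (R4), a torus limit $\phi$ almost surely has no infinite cluster if $K\in\cD$, and almost surely has one if $K\in\cO$.

A \emph{$0$-monomial} is a finite product of indicators $\one\{\sigma_x=\sigma_y\}$. A \emph{$1$-monomial} may also contain factors $\one\{\sigma_x=1\}$. The \emph{support} of a monomial is the set of sites which appear in it.

\begin{lemma}\label{lem:monotone}
Let $O$ be a $b$-monomial with support contained in $S$. Then $\mu^b_S(O)$ increases with $S$ if $b=0$, and decreases with $S$ if $b=1$.
\end{lemma}
\begin{proof}
Regard the factors of $O$ as a set $E$ of extra edges. The conditional expectation of $O$ given $\omega$ is $q^{k(\omega\cup E)-k(\omega)}$, which is increasing in $\omega$. Now apply (R1).
\end{proof}

\begin{lemma}\label{lem:isolarge}
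The isotropic critical coupling tends to infinity with $q$.
\end{lemma}
\begin{proof}
Suppose that all couplings equal $\beta$. Given all the other spins, a site has colour $1$ with probability at most $e^{2d\beta}/q$. If $2d\,e^{2d\beta}<q$, counting paths shows that $\mu^1$ has no infinite path of colour $1$. Then $\phi^1$ has no infinite cluster.
\end{proof}

\section{Phase coexistence, uniformly in the anisotropy}\label{sec:coex}

\subsection{Rare bad sites}
Paths and components in $\Z^d$ refer to nearest neighbours. Two sites are \emph{$*$-adjacent} if their $\ell^\infty$-distance is $1$, and diameters are taken in the $\ell^\infty$ norm.

We need a theorem of Kesten \cite{Kes}; see \cite{Tim} for a short proof. Let $\Gamma\subset\Z^d$ be finite and $*$-connected. Its \emph{exterior boundary} is the set of sites which are $*$-adjacent to $\Gamma$ and lie in the infinite component of $\Z^d\setminus\Gamma$. The theorem says that the exterior boundary is connected.

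\begin{lemma}\label{lem:sea}
There is $\varepsilon_0=\varepsilon_0(d)\in(0,1/64]$ with the following property. Suppose that the sites of $\Z^d$ are randomly declared good or bad, that $\varepsilon\leq\varepsilon_0$, and that
\begin{equation}\label{eq:peierls}
\mathbb P(\text{all sites of $S$ are bad})\leq\varepsilon^{|S|}\qquad\text{for all finite }S.
\end{equation}
Then there is a random set $\cF\subset\Z^d$ such that:
\begin{enumerate}
\item almost surely, any two sites outside $\cF$ are good and are joined by a path of good sites;
\item for all $z$ and $n\geq0$, the probability that $z$ lies in a component of $\cF$ of diameter at least $n$ is at most $\varepsilon^{(n+1)/2}$.
\end{enumerate}
In particular, almost surely the components of $\cF$ are finite and the complement of $\cF$ is infinite.
\end{lemma}
\begin{proof}
At most $C^k$ sets of size $k$ are $*$-connected and contain a given site, where $C=C(d)$. So for small $\varepsilon_0$, all $*$-clusters $\Gamma$ of bad sites are finite. Let $\widehat\Gamma$ be the union of $\Gamma$ and the finite components of its complement. Let $\cF$ be the union of all the $\widehat\Gamma$.

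Take a path between two sites outside $\cF$, and suppose it meets a cluster $\Gamma$. The site before its first visit to $\Gamma$ and the site after its last visit lie in the exterior boundary of $\Gamma$. That boundary is connected and consists of good sites, so we can reroute the path through it. Repeating this proves (1).

If $z\in\widehat\Gamma$ and $|\Gamma|=k$, then $\Gamma$ contains one of the sites $z+je_1$ with $0\leq j<k$. So the expected number of clusters with $z\in\widehat\Gamma$ and $|\Gamma|>n$ is at most $\sum_{k>n}k(C\varepsilon)^k\leq\varepsilon^{(n+1)/2}$. In particular $z$ lies in only finitely many of the $\widehat\Gamma$. The diameter of $\widehat\Gamma$ is less than $|\Gamma|$. To prove (2), it therefore suffices to show that the largest $\widehat\Gamma$ containing $z$ contains the component of $z$ in $\cF$.

If not, some $y\in\cF\setminus\widehat\Gamma$ is adjacent to $\widehat\Gamma$, and hence to $\Gamma$. We have $y\in\widehat{\Gamma'}$ for a cluster $\Gamma'\neq\Gamma$. The set of sites within $\ell^\infty$-distance $1$ of $\Gamma$ is connected, contains $y$ and misses $\Gamma'$. So it lies in a finite component of $\Z^d\setminus\Gamma'$. Then $\widehat{\Gamma'}\supset\widehat\Gamma\cup\{y\}$, contradicting maximality.
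\end{proof}

\subsection{Chessboard estimates}
Let $K\in U$ and put $m=\lceil\ell/\delta\rceil$. Edges in direction $d$ are \emph{vertical}, and the others are \emph{horizontal}. A \emph{cut} is a closed vertical edge. A \emph{bridge} is an open horizontal edge.

\begin{definition}
The \emph{cell} at $z=(y,k)\in\Z^s\times\Z$ is the box $(y+\{0,1\}^s)\times[km,(k+1)m]$. Its \emph{pattern} is the pair $(A,B)$. Here $A$ is the set of vertices of the cube $\{0,1\}^s$ above which the cell has a cut, and $B$ is the set of edges of the cube above which the cell has a bridge.

The cell is \emph{ordered} if $A$ is empty and $B$ is everything. It is \emph{disordered} if $A$ is everything and $B$ is empty. The site $z$ is \emph{good} if the $3^d$ cells at $z+\{-1,0,1\}^d$ are all ordered or all disordered. Otherwise it is \emph{bad}.
\end{definition}

Let $\T_N=(\Z/N)^s\times\Z/2mN$ with $N\geq4$ even. From now on, $\phi$ denotes any subsequential limit of the random-cluster measures on these tori.

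\begin{proposition}\label{prop:chess}
There is $\ell=\ell(d)\geq2$ such that, for all sufficiently large integers $q$ and all $K\in U$, the measure $\phi$ satisfies \eqref{eq:peierls} with $\varepsilon=\varepsilon_0$. If moreover $K$ is isotropic and $\delta\geq\ell$, then it satisfies \eqref{eq:peierls} with $\varepsilon=Cq^{-c}$, where $C,c>0$ depend only on $d$.
\end{proposition}

The cost of a pattern is measured by the following lemma.

\begin{lemma}\label{lem:cube}
Let $h,K_1,\dots,K_n>0$, and put $\kappa=\sum K_i$ and $M=\max(h,\kappa)$. Let $A$ be a set of vertices of $\{0,1\}^n$, and let $B$ be a set of edges with no endpoint in $A$. Let $\alpha$ be the fraction of vertices in $A$, and $\beta_i$ the fraction of the edges in direction $i$ which are in $B$. Then
\[\Delta:=M-\alpha h-\sum_i\beta_iK_i\geq0 .\]
If neither $A$ nor $B$ is everything, then $\Delta\geq2^{-n}(M-\kappa+\min_iK_i)$.
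\end{lemma}
\begin{proof}
The number $\gamma_i=1-\alpha-\beta_i$ is the fraction of vertices which are neither in $A$ nor on an edge of $B$ in direction $i$. We have
\[\Delta=\alpha(M-h)+(1-\alpha)(M-\kappa)+\sum_i\gamma_iK_i\geq0.\]
If $A$ is not everything, then $1-\alpha\geq2^{-n}$. If in addition all $\gamma_i$ vanish, then every edge at a vertex outside $A$ lies in $B$ and leads to a vertex outside $A$. Since the cube is connected, $B$ is then everything. Otherwise some $\gamma_i$ is at least $2^{-n}$.
\end{proof}

We recall the chessboard estimate \cite{FILS}, \cite[Section 5]{Bis}. Tile a torus by $n$ translates of a box, meeting along faces, with an even number of translates in each direction. An event $\mathcal A$ depending on one box is transported to the others by reflections in the faces. Let $\fz(\mathcal A)^n$ be the probability that it occurs in all the boxes. If the measure is reflection positive for the hyperplanes of the faces, then $\fz$ is subadditive, and $\mathcal A$ occurs in $k$ specified boxes with probability at most $\fz(\mathcal A)^k$.

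The random-cluster measure with integer $q$ is reflection positive for hyperplanes through sites. Indeed, in the Edwards--Sokal coupling, condition on the spins and edges in a pair of opposite hyperplanes. The two halves of the torus are then independent, and their laws are mirror images.

\begin{proof}[Proof of Proposition \ref{prop:chess}]
Write $\kappa=K_1+\dots+K_s$. Since $\theta\in\Theta$, we have $K_i\geq\kappa/2s$ for $i\leq s$.

\emph{Case $\delta<\ell$.} Here $\ell\leq m\delta\leq2\ell$. We take as box a \emph{domino} of two vertically stacked cells, so that there are $N^d$ boxes. A domino is \emph{defective} unless its cells are both ordered or both disordered. An ordered and a disordered cell cannot be horizontal neighbours, since such cells share a vertical segment. So a bad site has a defective domino among its $3^d$ cells.

Let $a=q/v_d=e^\delta-1$. After division by a constant, the weight of $\omega$ is
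\[q^{k(\omega)-\#\text{cuts}}\;a^{\#\text{cuts}}\prod_{\text{bridges }e}v_e .\]
The cuts divide the columns of the torus into at most $\#\text{cuts}+N^s$ segments, so $k(\omega)-\#\text{cuts}\leq N^s$. Put $M=\max(\delta,\kappa)$. Summing over the configurations without bridges, or over those without cuts, shows that the total weight is at least $\exp(2mN^dM)$.

A defective domino satisfies one of at most $C(d)$ conditions of the following two kinds.
\begin{itemize}
\item[(a)] The domino has a cut above a given vertex $x$ of the cube, and a bridge above a given edge containing $x$.
\item[(b)] The cells have given patterns $(A_1,B_1)$ and $(A_2,B_2)$, no edge of $B_1\cup B_2$ meets $A_1\cup A_2$, and at least one of the cells is neither ordered nor disordered.
\end{itemize}
Note that an ordered cell stacked on a disordered one falls under (a).

Suppose that (a) occurs in every box. Consider the $(N/2)^s$ columns congruent to $x$ modulo $2$. At each of them, choose a bridge in every second layer of dominoes. The layers in between contain cuts, so these $(N/2)^d$ bridges start from distinct segments. They all end on columns not congruent to $x$. Hence $k(\omega)-\#\text{cuts}\leq N^s-(N/2)^d$. Summing the remaining factors over all $\omega$ gives
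\[\fz(\mathrm a)\leq q^{1/N-2^{-d}}e^{2m(\delta+\kappa-M)}\leq q^{1/N-2^{-d}}e^{4\ell}.\]

Suppose that (b) occurs in every box. In a layer of cells with pattern $(A_j,B_j)$, cuts are allowed only above the reflected copies of $A_j$, and bridges only above those of $B_j$. We assign the horizontal edges at heights $km,\dots,(k+1)m-1$ to layer $k$, and sum freely over the allowed cuts and bridges. This gives $\fz(\mathrm b)\leq q^{1/N}e^{-m(\Delta_1+\Delta_2)}$, where $\Delta_j$ is the quantity of Lemma \ref{lem:cube} for $(A_j,B_j)$, with $n=s$ and $h=\delta$. By that lemma, $\Delta_1+\Delta_2\geq2^{-s}M/2s$. Hence
\[\fz(\mathrm b)\leq q^{1/N}\exp(-\ell/2^ds).\]

\emph{Case $\delta\geq\ell$.} Here $m=1$, and we take as box a unit cube, so that there are $2N^d$ boxes. A cube is \emph{mixed} if it has both open and closed edges. Adjacent cubes share edges, so a bad site has a mixed cube among its $3^d$ cells.

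Fix the set $B$ of open edges of a mixed cube, and let $A$ be its set of isolated vertices. In the reflected configuration, every non-isolated vertex lies on a straight open loop around the torus. So the number of clusters is at most $2N^d\alpha+2dN^s$. Put $M=\max(\log q,\kappa+K_d)$. The partition function is at least $\exp(2N^dM)$. Lemma \ref{lem:cube} with $n=d$ and $h=\log q$ now gives
\[\fz(B)\leq q^{d/N}\exp(-2^{-d}\Delta'),\qquad \Delta'=M-\kappa-K_d+\min_{i\leq d}K_i .\]
If the minimum is $K_d$, then $\Delta'\geq\ell$. Otherwise
\[\Delta'\geq\max(0,\log q-K_d-\kappa)+\frac{\kappa}{2s}\geq\frac{\log q-K_d}{2s}\geq\frac{\ell}{4s},\]
because $qe^{-K_d}=(e^\delta-1)(1-e^{-K_d})\geq e^\ell(1-e^{-\ell})^2\geq e^{\ell/2}$. If $K$ is isotropic, then $\Delta'\geq M/d\geq(\log q)/d$.

\emph{Conclusion.} Let $\zeta$ be the upper limit, as $N\to\infty$, of $\fz(\text{defective})$ in the first case and of $\fz(\text{mixed})$ in the second. We can make $\zeta$ as small as we like, uniformly on $U$, by taking first $\ell$ and then $q$ large. For isotropic $K$ with $\delta\geq\ell$ we have $\zeta\leq Cq^{-c}$.

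Given $S$, choose $S'\subset S$ in one residue class modulo $4\Z^d$ with $|S'|\geq4^{-d}|S|$. If all sites of $S'$ are bad, then each has its own defective domino or mixed cube, in one of at most $3^d$ positions. At least half of these boxes belong to a single tiling. So the probability is at most $(3^d\zeta^{1/2})^{|S'|}$, and both claims follow.
\end{proof}

We now fix this $\ell$, and take $q\geq8$ large enough for Proposition \ref{prop:chess}. Until the end of Section \ref{sec:even}, positive constants $C$ and $c$ may depend on $d$ and $q$, but not on $K$.

\subsection{The two phases}
Distances between sites of the original lattice are measured in the norm
\[\|x\|=\max(|x_1|,\dots,|x_s|,\delta|x_d|).\]
We consider two decay properties, each required for all finite $S$, all sites $x$ and all sets $Y$:
\begin{align}
\phi^0_S(x\text{ is joined to $Y$ by an open path})&\leq Ce^{-c\dist(x,Y)},\tag{E0}\\
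\mu^1_S(x\text{ is joined to $Y$ by a path of sites with colours}\neq1)&\leq Ce^{-c\dist(x,Y)}.\tag{E1}
\end{align}

\begin{proposition}\label{prop:phases}
Let $K\in U$ and $i\leq s$.
\begin{enumerate}
\item If $K\in\cD$, then (E0) holds and $\limsup_N\mu_{\T_N}(\sigma_0=\sigma_{e_i})\leq1/4$.
\item If $K\in\cO$, then (E1) holds and $\liminf_N\mu_{\T_N}(\sigma_0=\sigma_{e_i})\geq3/4$. Moreover $t\geq c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\pi(x)=(x_1,\dots,x_s,\lfloor x_d/m\rfloor)$. Then $x$ lies in the cell at $\pi(x)$. Since $m\delta\leq\ell+\delta_*$, we have $|\pi(x)-\pi(x')|_\infty\geq c\|x-x'\|-1$.

Apply Lemma \ref{lem:sea} to $\phi$. Neighbouring good sites have the same type, so the cells at the sites outside $\cF$ are all ordered or all disordered.

If they are ordered, then each of them is connected, and all the vertices $x$ with $\pi(x)\notin\cF$ lie in one infinite cluster.

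If they are disordered and $\pi(x)\notin\cF$, then the cluster of $x$ is a vertical segment whose image under $\pi$ has diameter at most $2$. So any cluster whose image has diameter at least $3$ is mapped into one component of $\cF$. In particular there is no infinite cluster.

Consequently the second alternative holds almost surely if $K\in\cD$, and the first if $K\in\cO$.

Let $K\in\cD$. Since $\phi^0_S\leq\phi$, we get for $n\geq3$
\begin{equation}\label{eq:tail}
\phi^0_S\big(x\text{ is joined to some $x'$ with }|\pi(x)-\pi(x')|_\infty\geq n\big)\leq\varepsilon^{(n+1)/2}.
\end{equation}
This gives (E0). With $\phi$-probability at least $7/8$, the site $0$ is good and its cells are disordered. This is a local event, and on it $0$ is not joined to $e_i$. So $\mu_{\T_N}(\sigma_0=\sigma_{e_i})\leq1/8+1/q+o(1)$ along every convergent subsequence.

Let $K\in\cO$. Under $\mu^1_S$, a site of colour different from $1$ is not joined to the complement of $S$. The existence of a path from $x$ to $Y$ of sites not joined to the complement of $S$ is a decreasing event. Since $\phi^1_S\geq\phi$, its probability is at most the $\phi$-probability of a path from $x$ to $Y$ of sites in finite clusters. Such a path is mapped into $\cF$, which gives (E1).

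With $\phi$-probability at least $7/8$ the cell at $0$ is ordered, and then $0$ is joined to $e_i$. This gives the lower limit. Finally, by (R1), the cell contains a bridge with probability at most $C(m+1)\delta t\leq Ct$. So $t\geq c$.
\end{proof}

We normalize the free energy by
\[g(t,\theta,\delta)=\delta^{-1}\big(f(K)-\log v_d\big).\]
Then $g\geq t$ by (R3). At $t=0$ the columns decouple, so $f=\log(v_d+q)$ and $g=1$.

\begin{proposition}\label{prop:graph}
The set $\Sigma\cap U$ is the graph of a continuous function $t_c(\theta,\delta)$ with $c\leq t_c\leq4/3$. Property (E0) holds for $t\leq t_c$, and (E1) holds for $t\geq t_c$. As a function of $t$, the difference quotients of $g$ are at most $1/4$ on $(0,t_c]$ and at least $3/4$ on $[t_c,\infty)$.
\end{proposition}
\begin{proof}
The derivative of the free energy of $\T_N$ in $K_i$ is $\mu_{\T_N}(\sigma_0=\sigma_{e_i})$. Integrate this and apply Fatou's lemma and Proposition \ref{prop:phases}. We find that the slope of $f$ in the direction $(\theta,0)$ is at most $1/4$ along segments in $U\cap\cD$, and at least $3/4$ along segments in $U\cap\cO$.

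Fix $(\theta,\delta)$ and consider the half-line $t>0$. It does not lie in $\cO$, since $t\geq c$ there. It does not lie in $\cD$, since then $t\leq g\leq1+t/4$ for all $t$. So it meets $\Sigma$, and by monotonicity the intersection is an interval.

If this interval contained a nontrivial segment, we could shift that segment into $\cD$ and into $\cO$ by \eqref{eq:shift}. By continuity, $f$ would have slope both at most $1/4$ and at least $3/4$ along it. So the intersection is a single point $t_c$, with $\cD$ below it and $\cO$ above it.

The slope bounds follow, and so do the bounds $t_c\geq c$ and $t_c\leq1+t_c/4$. A bounded function with closed graph is continuous. Finally, (E0) and (E1) extend to $t=t_c$, because finite-volume probabilities are continuous in $t$.
\end{proof}

\section{Transfer matrices and finite boxes}\label{sec:finite}

We say that $K\in U$ is \emph{$0$-admissible} if $t\leq t_c$, and \emph{$1$-admissible} if $t_c\leq t\leq2$. Critical points are admissible in both senses. Throughout this section $b\in\{0,1\}$, and $K$ is $b$-admissible.

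\subsection{Locality}

\begin{lemma}\label{lem:explore}
Let $S$ be finite and $Y\subset\Z^d$. There is a random set $W\supset Y$, coupled with $\mu^b_S$, with the following properties. Given $W$ and the spins on $W$, the spins on $S\setminus W$ have law $\mu^b_{S\setminus W}$. Moreover $\mathbb P(x\in W)\leq Ce^{-c\dist(x,Y)}$ for all $x$.
\end{lemma}
\begin{proof}
For $b=0$, let $W$ be the union of $Y$ and the open clusters which meet it. All edges from $W$ to $S\setminus W$ are closed, so the conditional law is free. The bound is (E0).

For $b=1$, consider the components of $\{\sigma\neq1\}$ which meet $Y$. Let $W$ consist of $Y$, these components and their neighbours. The event that $W$ equals a given set depends only on the spins in that set. Every site of $W$ with a neighbour outside $W$ has colour $1$. So the Markov property gives the conditional law, and (E1) gives the bound.
\end{proof}

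\begin{lemma}\label{lem:local}
Let $O$ be a $b$-monomial with support $A\subset S'\subset S$. Then
\[|\mu^b_S(O)-\mu^b_{S'}(O)|\leq C|A|\,e^{-c\dist(A,S\setminus S')}.\]
\end{lemma}
\begin{proof}
Take $Y=S\setminus S'$ in Lemma \ref{lem:explore}, and let $p$ be the probability that $W$ meets $A$. When it does not, we have $A\subset S\setminus W\subset S'$. By Lemma \ref{lem:monotone},
\[\mu^0_{S'}(O)\leq\mu^0_S(O)\leq\mu^0_{S'}(O)+p,\qquad(1-p)\,\mu^1_{S'}(O)\leq\mu^1_S(O)\leq\mu^1_{S'}(O).\qedhere\]
\end{proof}

\subsection{The spectral gap}\label{subsec:transfer}
Let $\Lambda\subset\Z^s$ be a box. On functions of $\sigma\in\{1,\dots,q\}^\Lambda$, let $\Pi_x$ be the orthogonal projection which averages over $\sigma_x$, and put $X=\sum_x\Pi_x$. Define multiplication operators
\[V^0=\sum_{xy\subset\Lambda}\theta_{xy}\one\{\sigma_x=\sigma_y\},\qquad V^1=|\Lambda|-\sum_{xy\cap\Lambda\neq\emptyset}\theta_{xy}\one\{\sigma_x\neq\sigma_y\}.\]
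Here $\theta_{xy}=\theta_i$ for an edge in direction $i$, and $\sigma=1$ outside $\Lambda$. All three operators have norm at most $C|\Lambda|$.

The matrix $e^{\delta\Pi_x}$ has entries $v_d^{-1}(1+v_d\one\{\sigma_x=\sigma'_x\})$. So, up to a scalar, the transfer matrix is
\[T=e^{\delta tV^b/2}\,e^{\delta X}\,e^{\delta tV^b/2}.\]
It is positive definite and has positive entries. Let $\lambda$ be its top eigenvalue, let $\psi$ be the positive unit eigenvector, and put $g^b_\Lambda=\delta^{-1}\log\lambda$. With $a_0=\log v_d$ and $a_1=\log v_d-\sum_{i\leq d}K_i$, we have
\begin{equation}\label{eq:tube}
\lim_{n\to\infty}\frac1n\log Z^b_{\Lambda\times[1,n]}=\delta g^b_\Lambda+a_b|\Lambda|,\qquad
\lim_{S\uparrow\Z^d}\frac1{|S|}\log Z^b_S=\delta g+a_b .
\end{equation}

From now on we restrict all operators to the span $\cH^b$ of the $b$-monomials supported in $\Lambda$. It consists of the functions invariant under all permutations of the colours if $b=0$, and under those fixing $1$ if $b=1$. It is preserved by $X$ and $V^b$, and it contains $\psi$.

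\begin{lemma}\label{lem:gap}
The eigenvalue $\lambda$ is simple, and the other eigenvalues of $T$ on $\cH^b$ are at most $\lambda e^{-c\delta}$. The constant $c$ does not depend on $\Lambda$.
\end{lemma}
\begin{proof}
Let $S=\Lambda\times[-n,n]$, and let $O$ and $O'$ be monomials placed at heights $0$ and $k$. Apply Lemma \ref{lem:explore} with $Y=\{x_d\geq k\}$. Below, $C'$ may depend on $\Lambda$ and $\delta$, but not on $n$ or $k$.

The value of $O'$ is determined by the spins on $W$. Except with probability $C'e^{-c\delta k}$, the set $W\cap S$ has no site of height at most $k/2$. In that case Lemma \ref{lem:local} shows that the conditional expectation $\mu^b_{S\setminus W}(O)$ is within $C'e^{-c\delta k}$ of $\mu^b_S(O)$. So the covariance of $O$ and $O'$ is at most $C'e^{-c\delta k}$ in absolute value. Letting $n\to\infty$, we obtain
\[\big|\langle O\psi,(T/\lambda)^kO'\psi\rangle-\langle\psi,O\psi\rangle\langle\psi,O'\psi\rangle\big|\leq C'e^{-c\delta k}.\]
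The vectors $O\psi$ span $\cH^b$, and the lemma follows.
\end{proof}

\subsection{The finite lattice formula}
For $\epsilon\in\{0,1\}^s$ let $\Lambda_{L,\epsilon}$ be the box with sides $L+\epsilon_1,\dots,L+\epsilon_s$. Put
\[G^b_L=\sum_{\epsilon\in\{0,1\}^s}(-1)^{s-\sum\epsilon_i}\,g^b_{\Lambda_{L,\epsilon}}.\]

\begin{proposition}\label{prop:flm}
For $L\geq C$ we have $|G^b_L-g|\leq C\delta^{-3}e^{-cL}$.
\end{proposition}
\begin{proof}
For a finite set $S\ni0$ put $h(S)=\log(Z^b_S/Z^b_{S\setminus0})$. For $b=1$ we have $e^{-h(S)}=\mu^1_S(\sigma_0=1)\geq1/q$. For $b=0$ we have
\[e^{h(S)}=q+\sum_{A}\Big(\prod_{y\in A}v_{0y}\Big)\,\mu^0_{S\setminus0}(\sigma\text{ is constant on }A),\]
where $A$ runs over the nonempty sets of neighbours of $0$ in $S$. The coefficients are at most $C\delta^{-2}$. Let $r=\lfloor L/3\rfloor$ and $B_r=\{\|x\|\leq r\}$. In both cases Lemma \ref{lem:local} gives
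\[|h(S)-h(S\cap B_r)|\leq\xi:=C\delta^{-2}e^{-cL}.\]

Let $\mathcal P$ be the set of sites which are lexicographically at most $0$. Removing the sites of $S$ in decreasing order gives
\[\log Z^b_S=\sum_{x\in S}h\big((S-x)\cap\mathcal P\big).\]
We apply this to both limits in \eqref{eq:tube}, and obtain
\[\delta g^b_\Lambda+a_b|\Lambda|=\sum_{y\in\Lambda}h_y+O(|\Lambda|\xi),\qquad\delta g+a_b=h(\mathcal P\cap B_r)+O(\xi),\]
where $h_y=h\big(((\Lambda-y)\times\Z)\cap\mathcal P\cap B_r\big)$.

The number $h_y$ depends only on the distances from $y$ to the faces of $\Lambda$, truncated at $r$. So for boxes with all sides greater than $2r$, the sum $\sum_yh_y$ is a polynomial of degree at most one in each side length. The coefficient of the product of all the sides is $h(\mathcal P\cap B_r)$. The alternating sum which defines $G^b_L$ extracts this coefficient. Hence $\delta G^b_L=\delta g+O(L^s\xi)$.
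\end{proof}

\subsection{Analyticity and inversion}
We now allow complex parameters $p'=(t',\theta',\delta')$ with $\sum\theta'_i=1$. A function on a ball is called \emph{even} if it takes the same value at $(t',\theta',\delta')$ and $(t',\theta',-\delta')$ whenever both points lie in the ball.

\begin{proposition}\label{prop:analytic}
Let $p=(t,\theta,\delta)$ be $b$-admissible. There is an even holomorphic function on the ball of radius $cL^{-2s}$ about $p$, bounded by $CL^s$, which equals $G^b_L$ at the real points with $\delta'>0$.
\end{proposition}
\begin{proof}
It suffices to treat $g^b_\Lambda$, with radius $c|\Lambda|^{-2}$ and bound $C|\Lambda|$. We use the following standard fact. Suppose that the top eigenvalue of a self-adjoint matrix is simple and at distance at least $\gamma$ from the rest of the spectrum. After a perturbation of norm at most $\gamma/4$, exactly one eigenvalue lies within $\gamma/2$ of it. This eigenvalue is holomorphic in the perturbation, and it is the top eigenvalue when the perturbation is self-adjoint.

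Choose $c_1>0$ so that $\|T(p')-1\|\leq C|\delta'||\Lambda|\leq1/2$ whenever $|\delta'|\leq c_1/|\Lambda|$ and $|t'-t|,|\theta'-\theta|\leq1$. On this region
\[H(p')=\frac1{\delta'}\log T(p')\]
is holomorphic, also at $\delta'=0$, and has norm at most $C|\Lambda|$. Changing the sign of $\delta'$ replaces $T$ by $T^{-1}$. Therefore $H$ is even.

Suppose that $\delta\leq c_1/(2|\Lambda|)$. The operator $H(p)$ is self-adjoint, with top eigenvalue $g^b_\Lambda$. By Lemma \ref{lem:gap} its gap is at least $c$. Cauchy's estimate gives $\|H(p')-H(p)\|\leq C|\Lambda|^2|p'-p|$ for $|p'-p|\leq c/|\Lambda|$. The perturbed eigenvalue is the required function. It is even because it depends only on $H(p')$.

Suppose that $\delta>c_1/(2|\Lambda|)$. We take the radius so small that $\operatorname{Re}\delta'\geq\delta/2$ on the ball, and evenness is then vacuous. Write $T(p)=A^*A$ with $A=e^{\delta X/2}e^{\delta tV^b/2}$, so that $\|A\|^2=\lambda$. The operators $V^b(\theta')$ commute with one another. Hence
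\[T(p')=D\,A^*e^{(\delta'-\delta)X}A\,D,\qquad D=e^{(\delta't'V^b(\theta')-\delta tV^b(\theta))/2}.\]
It follows that $\|T(p')-T(p)\|\leq C\lambda|\Lambda||p'-p|$ for $|p'-p|\leq c/|\Lambda|$. By Lemma \ref{lem:gap}, the gap of $T(p)$ is at least $c\lambda/|\Lambda|$. So on a ball of radius $c|\Lambda|^{-2}$ we get a holomorphic eigenvalue $\lambda(p')$ with $|\lambda(p')/\lambda-1|\leq1/2$. Since $|\log\lambda|\leq C\delta|\Lambda|$, the function $\delta'^{-1}\log\lambda(p')$ is bounded by $C|\Lambda|$.
\end{proof}

\section{Proof of Theorem \ref{thm:even}}\label{sec:even}

Write $y=(\theta,\delta)$ and $\cY=\Theta\times(0,\delta_*)$. Put
\[\cY_L=\{y\in\cY:\delta\geq e^{-\sqrt L}\},\qquad r_L=L^{-10s}.\]
The sets $\cY_L$ are convex. At $b$-admissible points above $\cY_L$, the error in Proposition \ref{prop:flm} is at most $e^{-cL}$ for large $L$.

\begin{proposition}\label{prop:approx}
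Let $L\geq C$ and $y\in\cY_L$. There is an even holomorphic function $\tau$ on the complex ball of radius $r_L$ about $y$ such that $|\tau|\leq2$, and $|t_c-\tau|\leq e^{-cL}$ at all points of $\cY_L$ in this ball.
\end{proposition}
\begin{proof}
The point $p=(t_c(y),y)$ is admissible in both senses. By Proposition \ref{prop:analytic} and Cauchy's estimates, on a ball of radius $cL^{-2s}$ about $p$, the functions $G^0_L$ and $G^1_L$ have first derivatives $O(L^{3s})$ and second derivatives $O(L^{5s})$.

Put $\eta=L^{-6s}$. We compare $G^0_L$ with $g$ at $t_c-\eta$ and $t_c$, and $G^1_L$ with $g$ at $t_c$ and $t_c+\eta$. Propositions \ref{prop:graph} and \ref{prop:flm} give
\[\partial_tG^0_L(p)\leq\tfrac14+O(L^{-s}),\qquad\partial_tG^1_L(p)\geq\tfrac34-O(L^{-s}).\]
Let $\Phi=G^1_L-G^0_L$. For large $L$ we have $\partial_t\Phi(p)\geq1/3$, and $|\partial_t\Phi-\partial_t\Phi(p)|\leq1/12$ on the region $|t'-t_c(y)|\leq\eta$, $|y'-y|\leq r_L$. On that region, therefore,
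\begin{equation}\label{eq:injective}
|\Phi(t',y')-\Phi(t'',y')|\geq\tfrac14|t'-t''| .
\end{equation}

Both $G^0_L$ and $G^1_L$ approximate $g$ on the critical surface. Hence
\begin{equation}\label{eq:small}
|\Phi(t_c(y'),y')|\leq2e^{-cL}\qquad(y'\in\cY_L).
\end{equation}
In particular $|\Phi(t_c(y),y')|\leq CL^{-7s}$ for all complex $y'$ with $|y'-y|\leq r_L$. By Rouch\'e's theorem, $\Phi(\cdot,y')$ has exactly one zero $\tau(y')$ within $\eta$ of $t_c(y)$. This zero is holomorphic in $y'$, and it is even by uniqueness. By \eqref{eq:injective}, it satisfies $|\tau(y')-t_c(y)|\leq CL^{-7s}$.

Now let $y'\in\cY_L$ lie in the ball, and suppose that $|t_c(y')-t_c(y)|\leq\eta$. Then \eqref{eq:injective} and \eqref{eq:small} give $|t_c(y')-\tau(y')|\leq8e^{-cL}$. It follows that in fact $|t_c(y')-t_c(y)|\leq\eta/2$. Since $t_c$ is continuous and $\cY_L$ is convex, the supposition holds for every $y'\in\cY_L$ in the ball. We finish by decreasing $c$.
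\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
(1) By Lemma \ref{lem:isolarge}, the isotropic critical point lies in $U$ for large $q$. In view of Proposition \ref{prop:graph}, it remains to prove smoothness.

Fix $k\geq2$ and let $y$ range over a compact subset of $\cY$. For a small increment $w$, take $L=\lceil|w|^{-1/(20sk)}\rceil$. Then $k|w|\leq r_L/2$. By Proposition \ref{prop:approx} and Cauchy's estimates, the $k$-th finite difference of $t_c$ with step $w$ satisfies
\[|\Delta_w^kt_c(y)|\leq|\Delta_w^k\tau(y)|+2^ke^{-cL}=O\big((|w|/r_L)^k+e^{-cL}\big)=O(|w|^{k-1/2}).\]
A continuous function whose $k$-th differences satisfy this bound locally uniformly is of class $C^{k-1}$. This is the characterization of H\"older spaces by finite differences \cite{Kra}. Since $k$ is arbitrary, $t_c$ is smooth.

(2) Fix $\theta$. Apply Proposition \ref{prop:approx} at $y=(\theta,e^{-\sqrt L})$, and restrict to this value of $\theta$. For large $L$ we obtain an even holomorphic function
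\[\tau_L(\delta)=\sum_ka_{k,L}\,\delta^k\]
on the disc $|\delta|\leq r_L/2$. It is bounded by $2$, and it is within $e^{-cL}$ of $t_c$ on the interval $[e^{-\sqrt L},r_L/2]$.

Put $r=r_{L+1}/2$ and fix $n$. The function $\tau_L-\tau_{L+1}$ is bounded by $4$ on the disc of radius $r$. For large $L$ it is at most $2e^{-cL}$ in absolute value at the nodes $r^2,2r^2,\dots,(n+1)r^2$. Hence its Taylor polynomial of degree $n$ is $O(r^{n+1})$ at these nodes. Lagrange interpolation gives
\[|a_{k,L}-a_{k,L+1}|=O(r^{n+1-2k})\qquad(k\leq n).\]
Since $n$ is arbitrary, $a_{k,L}$ converges to a limit $a_k$ faster than any power of $1/L$. For odd $k$ we have $a_{k,L}=0$, and so $a_k=0$.

Finally, given $n$ and a small $\delta>0$, take $L=\lceil\delta^{-1/(20s(n+1))}\rceil$. Then $e^{-\sqrt L}\leq\delta\leq r_L/4$, and
\[t_c(\theta,\delta)=\sum_{k\leq n}a_{k,L}\delta^k+O\big((\delta/r_L)^{n+1}+e^{-cL}\big)=\sum_{k\leq n}a_k\delta^k+O(\delta^{n+1/2}).\]
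This is the required expansion, with $c_k=a_{2k}$. We have $c_0>0$ because $t_c\geq c$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first prove the estimate which excludes \eqref{eq:candidate}. In this section $d\geq3$ is fixed, constants depend only on $d$, and $o(1)$ refers to $q\to\infty$.

\begin{proposition}\label{prop:iso}
Let $v$ be the isotropic critical weight, and suppose that $v\leq2q^{1/d}$. Then
\[(1+v)^d\leq q+dv+o(1).\]
\end{proposition}
\begin{proof}
For large $q$, the isotropic points just below the critical one lie in $U\cap\cD$ and have $\delta\geq\ell$. There $m=1$, and \eqref{eq:tail} holds with $\varepsilon=Cq^{-c}$ by Proposition \ref{prop:chess}. So there is $n=n(d)$ such that, for every finite $S$, the cluster of $0$ under $\phi^0_S$ reaches $\ell^\infty$-distance $n$ with probability at most $q^{-2}$. By continuity this also holds at the critical point.

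Suppose that $0$ has at most $d$ neighbours in $S$. Consider a connected subgraph containing $0$, with vertex set $A$ and $j$ edges. It is the cluster of $0$ with probability
\[q\,v^j\,\frac{Z^0_{S\setminus A}}{Z^0_S}\leq v^jq^{1-|A|}.\]
The clusters with two vertices therefore contribute at most $dv/q$ in total.

In direction $i$, the number of edges inside $A$ is at most $|A|$ minus the size of the projection of $A$ along that direction. The Loomis--Whitney inequality and the inequality of means then give
\[j\leq d|A|-d|A|^{(d-1)/d}.\]
For $|A|\geq3$, the probability of the cluster is thus at most $2^jq^{1-3^{2/3}}$. Now $3^{2/3}>2$, and the number of subgraphs within distance $n$ of $0$ depends only on $d$. So all the clusters with at least three vertices contribute $o(1/q)$, uniformly in $S$.

The origin is isolated with probability $qZ^0_{S\setminus0}/Z^0_S$. We have shown that this is at least $1-dv/q-o(1/q)$. Since $v^2/q\to0$, it follows that
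\[Z^0_S/Z^0_{S\setminus0}\leq q+dv+o(1).\]
Remove the sites of a large cube in decreasing lexicographic order. Each site has at most $d$ remaining neighbours when it is removed. So $e^f\leq q+dv+o(1)$, while $e^f\geq(1+v)^d$ by (R3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a nonzero polynomial in the $v_i$ vanishes on $\Sigma$. Let $M$ be the image of $\Sigma\cap U$ in the coordinates $u_i=u(K_i)$ of Section \ref{subsec:example}. By Theorem \ref{thm:even}(1), it is a connected smooth hypersurface in $(0,\infty)^d$. Since $v_i$ is a M\"obius function of $u_i$, a nonzero element of $R$ vanishes on $M$. Let $Q$ be the irreducible element given by Lemma \ref{lem:irreducible}.

For $\theta\in\Theta$ let $\hat t=\sum_kc_k(\theta)\delta^{2k}$ be the formal series of Theorem \ref{thm:even}(2), and put
\[\gamma_\theta(\delta)=\big(u(\delta\hat t\theta_1),\dots,u(\delta\hat t\theta_s),\ \rho/u(\delta)\big).\]
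By \eqref{eq:u}, this is the asymptotic expansion of a curve in $M$. So $Q(\gamma_\theta)=0$. Since $\hat t$ is even, \eqref{eq:u} also gives $I_d\gamma_\theta(\delta)=\gamma_\theta(-\delta)$. We can therefore apply Lemma \ref{lem:formal}, with
\[b(\theta)=\frac{\rho-1}{\rho+1}\,c_0(\theta)\neq0 .\]
It shows that $Q$ divides $Q\circ I_d$.

A permutation $\varpi$ of the coordinates preserves $\Sigma$ and fixes the isotropic critical point, which lies in the open set $U$. Hence $Q\circ\varpi$ vanishes on a neighbourhood of that point in $M$. By Lemma \ref{lem:irreducible}, it is a unit multiple of $Q$. The $I_j$ are conjugate under permutations, so $Q$ divides $Q\circ I_j$ for every $j$. The coordinates are positive on $M$, so Lemma \ref{lem:invariant} shows that \eqref{eq:candidate} holds on $M$.

At the isotropic critical point we then have $u=\rho^{1/d}$, and
\[1+v=\frac{\rho u-1}{\rho-u}=u\,\frac{1-1/(\rho u)}{1-u/\rho}.\]
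Since $d\geq3$, we have $u^2/\rho\to0$. Hence $1+v=u+o(1)$ and $(1+v)^d=\rho+du+o(1)$. Using $\rho=q-2+o(1)$, we get
\[(1+v)^d=q+dv+(d-2)+o(1).\]
Also $v\leq2q^{1/d}$. As $d-2\geq1$, this contradicts Proposition \ref{prop:iso} once $q$ exceeds a constant depending only on $d$.
\end{proof}

\begin{thebibliography}{LMMRS}

\bibitem[Bax]{Bax} R. J. Baxter, \emph{The inversion relation method for some two-dimensional exactly solved models in lattice statistics}, J. Stat. Phys. 28 (1982), 1--41.

\bibitem[BTA]{BTA} R. J. Baxter, H. N. V. Temperley and S. E. Ashley, \emph{Triangular Potts model at its transition temperature, and related models}, Proc. Roy. Soc. London A 358 (1978), 535--559.

\bibitem[BDC]{BDC} V. Beffara and H. Duminil-Copin, \emph{The self-dual point of the two-dimensional random-cluster model is critical for $q\geq1$}, Probab. Theory Related Fields 153 (2012), 511--542.

\bibitem[Bis]{Bis} M. Biskup, \emph{Reflection positivity and phase transitions in lattice spin models}, in Methods of Contemporary Mathematical Statistical Physics, Lecture Notes in Math. 1970, Springer, 2009, 1--86.

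\bibitem[BKM]{BKM} C. Borgs, R. Koteck\'y and S. Miracle-Sol\'e, \emph{Finite-size scaling for Potts models}, J. Stat. Phys. 62 (1991), 529--551.

\bibitem[dNE]{dNE} T. de Neef and I. G. Enting, \emph{Series expansions from the finite lattice method}, J. Phys. A 10 (1977), 801--805.

\bibitem[DCLM]{DCLM} H. Duminil-Copin, J.-H. Li and I. Manolescu, \emph{Universality for the random-cluster model on isoradial graphs}, Electron. J. Probab. 23 (2018), no. 96.

\bibitem[FILS]{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, \emph{Phase transitions and reflection positivity. I}, Comm. Math. Phys. 62 (1978), 1--34.

\bibitem[GK]{GK} D. Gamarnik and D. Katz, \emph{Sequential cavity method for computing free energy and surface pressure}, J. Stat. Phys. 137 (2009), 205--232.

\bibitem[Gri]{Gri} G. Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem[GE]{GE} A. J. Guttmann and I. G. Enting, \emph{Solvability of some statistical mechanical systems}, Phys. Rev. Lett. 76 (1996), 344--347.

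\bibitem[HKW]{HKW} A. Hintermann, H. Kunz and F. Y. Wu, \emph{Exact results for the Potts model in two dimensions}, J. Stat. Phys. 19 (1978), 623--632.

\bibitem[JM1]{JM1} M. T. Jaekel and J.-M. Maillard, \emph{Inverse functional relation on the Potts model}, J. Phys. A 15 (1982), 2241.

\bibitem[JM2]{JM2} M. T. Jaekel and J.-M. Maillard, \emph{Inverse functional relation on the Potts model. II}, J. Phys. A 16 (1983), 1975.

\bibitem[Kes]{Kes} H. Kesten, \emph{Aspects of first passage percolation}, Lecture Notes in Math. 1180, Springer, 1986, 125--264.

\bibitem[KS]{KS} R. Koteck\'y and S. B. Shlosman, \emph{First-order phase transitions in large entropy lattice models}, Comm. Math. Phys. 83 (1982), 493--515.

\bibitem[Kra]{Kra} S. G. Krantz, \emph{Lipschitz spaces, smoothness of functions, and approximation theory}, Exposition. Math. 1 (1983), 193--260.

\bibitem[LMMRS]{LMMRS} L. Laanait, A. Messager, S. Miracle-Sol\'e, J. Ruiz and S. Shlosman, \emph{Interfaces in the Potts model I: Pirogov--Sinai theory of the Fortuin--Kasteleyn representation}, Comm. Math. Phys. 140 (1991), 81--91.

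\bibitem[LLQS]{LLQS} J. Li, Y. Li, Y. Qi and H.-Y. Sun, \emph{Differential transcendence and non-holonomicity of the three-dimensional Ising model}, arXiv:2612.02396.

\bibitem[LT]{LT} R. Luo and J. Tian, \emph{Galois conjugation, droplet growth, and the differential transcendence of the Ising model in nonzero field}, arXiv:2611.08033.

\bibitem[Mai]{Mai} J.-M. Maillard, \emph{A challenge in enumerative combinatorics: the graph of contribution}, arXiv:cond-mat/0205063.

\bibitem[Pot]{Pot} R. B. Potts, \emph{Some generalized order-disorder transformations}, Proc. Cambridge Philos. Soc. 48 (1952), 106--109.

\bibitem[Str]{Str} Yu. G. Stroganov, \emph{A new calculation method for partition functions in some lattice models}, Phys. Lett. A 74 (1979), 116--118.

\bibitem[Suz]{Suz} M. Suzuki, \emph{General correction theorems on decomposition formulae of exponential operators and extrapolation methods for quantum Monte Carlo simulations}, Phys. Lett. A 113 (1985), 299--300.

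\bibitem[Tim]{Tim} \'A. Tim\'ar, \emph{Boundary-connectivity via graph theory}, Proc. Amer. Math. Soc. 141 (2013), 475--480.

\bibitem[Wu]{Wu} F. Y. Wu, \emph{The Potts model}, Rev. Mod. Phys. 54 (1982), 235--268.

\end{thebibliography}

\end{document}
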